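\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}

\begin{document}

\title[Multiplicity-free subvarieties and tight closure]{An elementary proof that multiplicity-free subvarieties are $F$-rational}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A subvariety of a product of projective lines is multiplicity-free if none of its multidegrees exceeds $1$. Larson proved that such varieties are $F$-rational in positive characteristic. We give a short proof which uses only basic properties of tight closure. It needs no cohomology, duality, or alterations, and it does not assume Brion's theorem that these varieties are normal and Cohen--Macaulay. The same argument applies in any flag variety.
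\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$. Throughout, varieties are integral and subvarieties are closed. The class of a subvariety $Y$ of $(\PP^1)^n$ in the Chow group is a unique integer combination of classes of coordinate subspaces, and $Y$ is called \emph{multiplicity-free} when every coefficient lies in $\{0,1\}$.

This numerical condition restricts the singularities of $Y$. Brion showed that $Y$ is normal and Cohen--Macaulay, with rational singularities in characteristic $0$ \cite{Bri01,Bri03}; see \cite[Section 6]{CCC23} for another approach to the first two properties. In positive characteristic, the counterpart of having rational singularities is being \emph{$F$-rational}: in each local ring, every ideal generated by a system of parameters is tightly closed. We give a new proof of the following result of Larson.

\begin{theorem}[{\cite[Theorem 1.2]{Lar26}}]\label{thm:main}
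Suppose that $k$ has characteristic $p>0$, and that $Y \subseteq (\PP^1)^n$ is a multiplicity-free subvariety over $k$. Then $Y$ is geometrically $F$-rational: for every algebraically closed field $K \supseteq k$, the base change $Y_K$ is an $F$-rational variety.
\end{theorem}

The case of hypersurfaces was proved earlier by Conca, De Stefani, N\'u\~nez-Betancourt, and Smirnov \cite{CDNS25}, answering a question of Bath, Musta\c{t}\u{a}, and Walther \cite{BMW24}.

Larson's proof starts from Brion's theorem. It then uses Grothendieck duality and two results of Blickle, Schwede, and Tucker \cite{BST15}: the test module can be computed on an alteration, and higher direct images of canonical sheaves can be killed by further alterations. We replace all of these inputs by a calculation with ideals in the two affine charts of the graph of a rational function. For a variety $Y$ over an algebraically closed field, write $N(Y)$ for the set of closed points at which $Y$ is not $F$-rational. The calculation gives the following statement, in which fibers are regarded as sets of closed points.

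\begin{proposition}\label{prop:fibers}
Let $Z$ be an $F$-rational variety over an algebraically closed field of characteristic $p>0$, and let $Y$ be a subvariety of $Z \times \PP^1$ such that $Y \to Z$ is birational. Then $N(Y)$ is a union of fibers $\{z\} \times \PP^1$.
\end{proposition}

If $Y \subseteq (\PP^1)^n$ is multiplicity-free, then Proposition~\ref{prop:fibers} and induction show that $N(Y)$ is a union of lines in each of the $n$ coordinate directions. This forces $N(Y)$ to be empty.

The shape of this induction is due to Brion, and it is also used by Larson; see Remark~\ref{rem:credit}. Our contribution is Proposition~\ref{prop:fibers} and its proof. The only results about Frobenius that we quote are the standard facts in Proposition~\ref{prop:standard}. In positive characteristic, the normality and Cohen--Macaulayness of $Y$ come out as consequences.

\medskip

Brion's theorem holds for multiplicity-free subvarieties of any flag variety $G/P$, and Larson sketches the corresponding extension of Theorem~\ref{thm:main} \cite[Theorem 3.6]{Lar26}. In Section~\ref{ssec:flag}, we deduce this extension from Proposition~\ref{prop:fibers} as well.

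\section{Tight closure and projections}

In this section, we collect the facts that the proof requires, and we illustrate Proposition~\ref{prop:fibers}.

\subsection{Tools}

Let $R$ be a Noetherian domain of characteristic $p$. The letter $q$ always denotes a power of $p$. For an ideal $I$ of $R$, the ideal $I^{[q]}$ is generated by the $q$th powers of the elements of $I$. The \emph{tight closure} $I^*$ is the ideal of those $a \in R$ for which there is a nonzero $c \in R$ with $ca^q \in I^{[q]}$ for all large $q$. We call $I$ \emph{tightly closed} if $I^* = I$. In particular, the unit ideal is tightly closed.

\begin{proposition}\label{prop:standard}
Let $R$ be the local ring at a point of a variety over a field of characteristic $p$.
\begin{enumerate}[(a)]
\item If $R$ is regular, then it is $F$-rational.
\item If $R$ is $F$-rational, then it is normal and Cohen--Macaulay, and its localizations are $F$-rational.
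\item If one system of parameters of $R$ generates a tightly closed ideal, then $R$ is $F$-rational.
\end{enumerate}
\end{proposition}

Part (a) follows from \cite[Theorem 4.4]{HH90}. Parts (b) and (c) are contained in \cite[Theorem 4.2]{HH94}; see also \cite{FW89}. By (b), a variety is $F$-rational as soon as it is $F$-rational at its closed points.

If the radical of an ideal $Q$ in a Noetherian domain $R$ is a maximal ideal $\n$, then
\begin{equation}\label{eq:local}
Q \text{ is tightly closed in } R \quad \Longleftrightarrow \quad QR_{\n} \text{ is tightly closed in } R_{\n}.
\end{equation}
Indeed, $R/Q^{[q]} = R_{\n}/Q^{[q]}R_{\n}$ for every $q$, and a multiplier $c \in R_{\n}$ can be replaced by its numerator.

\medskip

Now let $Y$ be a $d$-dimensional subvariety of $(\PP^1)^n$. The coefficients of $[Y]$ are the degrees of the projections $Y \to (\PP^1)^S$, where $S$ runs over the $d$-element subsets of $\{1, \dotsc, n\}$ and a map which is not dominant has degree $0$. At least one of these projections is dominant, because a transcendence basis of $k(Y)$ can be chosen among the coordinates. Thus $Y$ is multiplicity-free exactly when all of the dominant ones are birational.

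Write $\pi_i \colon (\PP^1)^n \to (\PP^1)^{n-1}$ for the map omitting the $i$th coordinate. The next observations also appear in \cite[Section 2.1]{Lar26}.

\begin{proposition}\label{prop:basic}
Suppose that $Y \subseteq (\PP^1)^n$ is multiplicity-free.
\begin{enumerate}[(a)]
\item For every field $K \supseteq k$, the scheme $Y_K$ is integral and multiplicity-free.
\item Let $Z = \pi_i(Y)$. Either $Y = Z \times \PP^1$, or else $Y \to Z$ is birational and $Z$ is multiplicity-free.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Since $Y$ is birational to $(\PP^1)^d$, the ring $k(Y) \otimes_k K$ is a localization of a polynomial ring over $K$. It is therefore a domain, so $Y_K$ is integral. Extending scalars does not change the coefficients of $[Y]$.

(b) If $Y$ is a proper subvariety of $Z \times \PP^1$, then $\dim Z = d$. Consider any dominant projection $Z \to (\PP^1)^S$ with $|S| = d$; there is at least one. The composite $Y \to Z \to (\PP^1)^S$ is dominant, hence birational. So both of its factors are birational.
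\end{proof}

\subsection{Examples}

Many multiplicity-free varieties are described in \cite[Section 2.2]{Lar26}. The two examples here concern the limits of Proposition~\ref{prop:fibers}, and they are not used later.

\begin{example}
The set $N(Y)$ in Proposition~\ref{prop:fibers} can be nonempty. Take $Z = \operatorname{Spec} k[u,v]$ and $Y = V(u^2x_1 - v^2x_0)$, where $[x_0:x_1]$ are coordinates on $\PP^1$. This surface is singular along the fiber over the origin, hence not normal there, and it is smooth elsewhere. So $N(Y)$ is that fiber. This is why the proof of Theorem~\ref{thm:main} uses more than one projection.
\end{example}

\begin{example}
Birationality cannot be dropped. The cuspidal curve $x^2 = u^3$ in $\mathbb{A}^1 \times \PP^1$ has degree $2$ over the $u$-line, and it fails to be $F$-rational at exactly one point.
\end{example}

\section{Proof of Theorem~\ref{thm:main}}

If $A$ is a domain and $x$ is a nonzero element of its fraction field, then $A[x]$ and $A[x^{-1}]$ will denote subrings of that field. The first lemma lets us pass from one of these rings to the other.

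\begin{lemma}\label{lem:divide}
Let $A$ be a normal domain, let $x$ be a nonzero element of its fraction field, let $I$ be an ideal of $A$, and let $m \ge 1$. If $r \in A$ lies in $(I, x^m)A[x]$, then there is $s \in A$ with
\[
s - x^{-m}r \in IA[x^{-1}].
\]
\end{lemma}

\begin{proof}
We use the classical identity $A[x] \cap A[x^{-1}] = A$. It holds because $A$ is an intersection of valuation rings of its fraction field, each of which contains $x$ or $x^{-1}$. Since $A[x,x^{-1}] = A[x] + A[x^{-1}]$, we have
\[
x^{-m}r \in A[x] + IA[x,x^{-1}] = A[x] + IA[x^{-1}].
\]
Choose $s \in A[x]$ with $s - x^{-m}r \in IA[x^{-1}]$. Then $s$ also lies in $A[x^{-1}]$, so $s \in A$.
\end{proof}

The second lemma is the heart of the argument. We divide an element of the tight closure by $x$, apply the hypothesis in the other chart, and multiply by $x$ again.

\begin{lemma}\label{lem:transfer}
Let $(A, \m)$ be an $F$-rational local ring of a variety in characteristic $p$, with $\dim A = d \ge 1$. Let $g,h \in \m$ be nonzero, and let $t_1, \dotsc, t_{d-1}, gh$ be a system of parameters of $A$. Set $x = h/g$ and $I = (t_1, \dotsc, t_{d-1})$. If $(I,x^{-1})A[x^{-1}]$ is tightly closed in $A[x^{-1}]$, then $(I,x)A[x]$ is tightly closed in $A[x]$.
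\end{lemma}

\begin{proof}
The ring $A$ is normal and Cohen--Macaulay by Proposition~\ref{prop:standard}(b). Set $L = A[1/(gh)]$, which contains both $A[x]$ and $A[x^{-1}]$. As $t_1^q, \dotsc, t_{d-1}^q, gh$ is a regular sequence, we have
\begin{equation}\label{eq:contract}
I^{[q]}L \cap A = I^{[q]} \qquad \text{for } q = 1, p, p^2, \dotsc.
\end{equation}

Let $a$ be in the tight closure of $(I,x)A[x]$. We must show that $a \in (I,x)A[x]$. After subtracting an element of $xA[x]$, we may assume that $a \in A$. There is a nonzero $c \in A[x]$ with $ca^q \in (I^{[q]}, x^q)A[x]$ for all large $q$. After multiplying $c$ by a power of $g$, we may assume that $c \in A$. For all large $q$, Lemma~\ref{lem:divide} now gives $s_q \in A$ with
\begin{equation}\label{eq:sq}
s_q - c(a/x)^q \in I^{[q]}A[x^{-1}].
\end{equation}

Multiplying \eqref{eq:sq} by $h^q$ and using \eqref{eq:contract}, we get $h^qs_q - c(ga)^q \in I^{[q]}$. Hence $ga \in (I,h)^*$ in $A$. The ideal $(I,h)$ is generated by a system of parameters, so it is tightly closed, and $ga - hb \in I$ for some $b \in A$. Dividing by $h$ gives
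\begin{equation}\label{eq:b}
a/x - b \in IL.
\end{equation}

By \eqref{eq:b}, we have $c(a/x)^q - cb^q \in I^{[q]}L$. Adding this to \eqref{eq:sq} and using \eqref{eq:contract}, we get $s_q - cb^q \in I^{[q]}$. But \eqref{eq:sq} also shows that $s_q \in (I^{[q]}, x^{-q})A[x^{-1}]$. Therefore
\[
cb^q \in (I^{[q]}, x^{-q})A[x^{-1}] \qquad \text{for all large } q,
\]
and the hypothesis implies that $b \in (I,x^{-1})A[x^{-1}]$.

Finally, apply Lemma~\ref{lem:divide} to $b$, with $m=1$ and with $x^{-1}$ in place of $x$. We obtain $s \in A$ with $s - xb \in IA[x]$. Since $a - xb \in IL$ by \eqref{eq:b}, we have $a - s \in IL \cap A = I$. Thus
\[
a = (a-s) + (s-xb) + xb \in (I,x)A[x]. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fibers}]
Let $y$ and $y'$ be distinct closed points of a fiber $\{z\} \times \PP^1$, with $y \in Y$ and $y' \notin N(Y)$. We allow $y' \notin Y$. We must show that $Y$ is $F$-rational at $y$.

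Choose a coordinate $x$ on $\PP^1$ so that $y = (z,0)$ and $y' = (z,\infty)$. Let $(A,\m)$ be the local ring of $Z$ at $z$, and let $d = \dim A = \dim Y$. By birationality, $x$ restricts to an element of $k(Y) = \operatorname{Frac} A$. The chart $x \ne \infty$ of $Y \times_Z \operatorname{Spec} A$ is $\operatorname{Spec} A[x]$, and $y$ corresponds to the maximal ideal $(\m,x)A[x]$.

If $x=0$ in $k(Y)$, then $\mathcal{O}_{Y,y} = A$ and we are done. Otherwise $d \ge 1$, and the other chart is $\operatorname{Spec} A[x^{-1}]$. Write $x = h/g$ with $g,h \in A$. Multiplying both by a nonzero element of $\m$, we may assume that $g,h \in \m$. Extend $gh$ to a system of parameters $t_1, \dotsc, t_{d-1}, gh$, and set $I = (t_1, \dotsc, t_{d-1})$.

The ideal $Q = (I,x)A[x]$ contains the $\m$-primary ideal $(I,h)$ of $A$, so its radical is $(\m,x)A[x]$. Its $d$ generators therefore form a system of parameters of $\mathcal{O}_{Y,y}$. Likewise, $Q' = (I,x^{-1})A[x^{-1}]$ contains $(I,g)$, so it has the same radical as $(\m,x^{-1})A[x^{-1}]$. If $y' \notin Y$, then $Q'$ is the unit ideal. If $y' \in Y$, then the $d$ generators of $Q'$ form a system of parameters of the $F$-rational ring $\mathcal{O}_{Y,y'}$, and \eqref{eq:local} applies. In both cases $Q'$ is tightly closed.

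By Lemma~\ref{lem:transfer}, $Q$ is tightly closed. So $\mathcal{O}_{Y,y}$ is $F$-rational by \eqref{eq:local} and Proposition~\ref{prop:standard}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:basic}(a) reduces us to the case of an algebraically closed field $k$. We use induction on $n$, the case $n=0$ being trivial.

We claim that $N(Y)$ is a union of fibers of $\pi_i$ for every $i$. Let $Z = \pi_i(Y)$. If $Y = Z \times \PP^1$, then the claim holds because $\operatorname{Aut}(\PP^1)$ acts on $Y$, transitively on each fiber. Otherwise, $Y \to Z$ is birational and $Z$ is multiplicity-free by Proposition~\ref{prop:basic}(b). Then $Z$ is $F$-rational by induction, and the claim is Proposition~\ref{prop:fibers}.

Thus a point of $N(Y)$ stays in $N(Y)$ when any one of its coordinates is changed. If $N(Y)$ were nonempty, it would contain every closed point of $(\PP^1)^n$. But it contains no smooth point of $Y$, by Proposition~\ref{prop:standard}(a). So $N(Y)$ is empty.
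\end{proof}

\begin{remark}\label{rem:CM}
Proposition~\ref{prop:standard}(c) is only needed for Cohen--Macaulay rings, since one can see directly that $\mathcal{O}_{Y,y}$ is Cohen--Macaulay in the proof of Proposition~\ref{prop:fibers}. Assume that $x \ne 0$, and put $J = A \cap x^{-1}A$. Lemma~\ref{lem:divide}, applied with the zero ideal, gives $A[x^{-1}]/(x^{-1}) = A/J$ and $A[x]/(x) = A/xJ$. By the assumption on $y'$, the ring $A/J$ is zero or Cohen--Macaulay of dimension $d-1$. Hence $J$ has depth $d$, and so does the isomorphic module $xJ$. It follows that $\mathcal{O}_{Y,y}/(x) = A/xJ$ has depth at least $d-1$.
\end{remark}

\begin{remark}\label{rem:credit}
The strategy of inducting along $\PP^1$-fibrations, and showing that a bad locus is too invariant to be nonempty, comes from \cite[Lemma 8]{Bri01} and \cite[Lemma 4]{Bri03}. Brion traces this kind of descending induction to Seshadri's proof that Schubert varieties are normal. Larson's version is \cite[Lemma 3.3]{Lar26}. In those papers, the bad locus is the support of a coherent sheaf, and the main work is to prove that direct images of this sheaf vanish. Lemma~\ref{lem:transfer} takes the place of that step.
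\end{remark}

\subsection{Extension to flag varieties}\label{ssec:flag}

Let $G$ be a split connected reductive group over $k$, with a Borel subgroup $B$ and a reduced parabolic subgroup $P \supseteq B$. A subvariety of $G/P$ is \emph{multiplicity-free} if its class is a sum of distinct Schubert classes.

\begin{theorem}[{\cite[Theorem 3.6]{Lar26}}]\label{thm:flag}
If $k$ has characteristic $p>0$, then every multiplicity-free subvariety $Y$ of $G/P$ is geometrically $F$-rational.
\end{theorem}

The reductions below follow \cite[Proposition 2.3]{Lar26} and \cite[Lemma 1]{Bri03}.

\begin{proof}
The group $\operatorname{Aut}(\bar{k}/k)$ fixes the Schubert classes and permutes the irreducible components of $Y_{\bar{k}}$ transitively. So, if there are $r$ components, then they have a common class and a common multiplicity $m$, and $[Y_{\bar{k}}]$ is divisible by $rm$. This forces $r=m=1$. Moreover, $Y_{\bar{k}}$ has no embedded points, because $\mathcal{O}_Y \otimes_k \bar{k}$ embeds in the Artinian ring $k(Y) \otimes_k \bar{k}$. Hence $Y$ is geometrically integral, and we can take $k$ to be algebraically closed.

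Next, observe that a variety $V$ is $F$-rational if $V \times \mathbb{A}^\ell$ is. Indeed, let $A$ be the local ring of $V$ at a closed point $v$, let $R$ be the local ring of the product at $(v,0)$, and let $u_1, \dotsc, u_\ell$ be the coordinates on $\mathbb{A}^\ell$. If $Q \subseteq A$ is generated by a system of parameters, then so is $Q_1 = (Q,u_1, \dotsc, u_\ell)R$, and
\[
Q^* \subseteq Q_1^* \cap A = Q_1 \cap A = Q.
\]
The map $G/B \to G/P$ is Zariski locally trivial, its fiber contains an affine space as a dense open subset, and distinct Schubert varieties pull back to distinct Schubert varieties. Replacing $Y$ by its preimage, we reduce to the case $P=B$.

For a simple reflection $s$, let $P_s$ be the corresponding minimal parabolic subgroup. The projection $\pi_s \colon G/B \to G/P_s$ is a Zariski locally trivial $\PP^1$-bundle. Let $X_w$ be a Schubert variety in $G/B$. If $ws>w$, then $X_w$ maps birationally onto its image, and the preimage of that image is $X_{ws}$. If $ws<w$, then $X_w$ is a union of fibers. So $\pi_s^*\pi_{s*}[X_w]$ is $[X_{ws}]$ in the first case and $0$ in the second. In particular, $\pi_s^*\pi_{s*}[Y]$ is a sum of distinct Schubert classes.

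We now induct on the codimension of $Y$, and claim that $N(Y)$ is a union of fibers of each $\pi_s$. Set $Z = \pi_s(Y)$ and $Y' = \pi_s^{-1}(Z)$. If $Y=Y'$, then the claim follows from local triviality and the homogeneity of $\PP^1$. Otherwise, $Y \to Z$ is generically finite of some degree $e$, and $e[Y'] = \pi_s^*\pi_{s*}[Y]$. Thus $e=1$ and $Y'$ is multiplicity-free. By induction $Y'$ is $F$-rational, and hence so is $Z$. Proposition~\ref{prop:fibers}, applied over open subsets of $Z$ which trivialize the bundle, proves the claim.

The preimage of $N(Y)$ in $G(k)$ is therefore stable under right multiplication by $B$ and by every $P_s$. These subgroups generate $G$. Since $N(Y)$ misses the smooth points of $Y$, it must be empty.
\end{proof}

\end{document}
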